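\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal Heralded Interaction Control of Many-Photon States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measurement on ancilla light can turn a weak interaction with a stored signal field into a strong one, but only in a fraction of the trials. Here we determine how large that fraction can be for a many-photon signal in a cavity of cooperativity $\eta$. Exact noiseless amplification of up to $N$ photons succeeds at best with $\exp[-(4H+o(1))\sqrt{N/\eta}\,]$ times the quantum-limited probability, where $H$ is an explicit function of gain and phase. A single photon in a superposition of red and blue detunings attains this limit. For real gain, its exponent is less than half that of any scheme that stays on one side of the atomic resonance. For projection onto a Fock state $\ket{n}$ the optimal exponent is $4\pi\sqrt{n/\eta}$, compared with $8\pi\sqrt{n/\eta}$ for one-sided schemes. If free-space scattering can be vetoed, the optimum over arbitrary ancilla light becomes $2\sqrt2\,\pi\sqrt{n/\eta}$. At finite $N$, an eigenvalue problem gives the optimum for every photon-number filter within a factor of four.
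\end{abstract}

\maketitle

Postselection can make a weak interaction act like a strong one~\cite{AAV}. Suppose that an ancilla responds to the photon number $n$ of a signal mode. An outcome of a measurement on the ancilla then multiplies each signal Fock state $\ket{n}$ by an amplitude $k_n$. The ratios of the $k_n$ say what is done to the signal, and their overall size says how often. Duan, Hosseini, Beck, and Vuleti\'c called this heralded interaction control (HIC) and demonstrated it with light stored in atoms inside a cavity~\cite{Duan}. They reached a power gain of $3.2$ and phase shifts up to $\pi/2$ for signals consisting mainly of $\ket0$ and $\ket1$. Their experiment raises the question of what the best exchange between probability and interaction strength is, and whether it remains useful beyond one signal photon.

The answer is known when the signal has two states. Mitchison and Massar bounded the loss incurred in distinguishing two absorbers~\cite{MM}, and Nadarloo and Gholami Ahangaran recently used the Schwarz--Pick principle to find the sharp limits for heralded operations on a two-state emitter~\cite{Budget}. For more states there are several constructions. They include approximate amplification by weak measurement~\cite{Menzies}, the carving of collective spin states~\cite{Chen,Ramette}, and the painting scheme of Davis \emph{et al.}, which superposes the times that a detuned photon spends in the cavity~\cite{Davis}. These works analyze particular schemes and do not bound all protocols. The general quantum limit on noiseless amplification~\cite{Pandey,McMahon}, on the other hand, does not account for a lossy interaction.

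In this Letter, we find the optimal success probability of HIC at large photon number, including the constant in its exponent. We construct exact amplifiers and Fock-state projectors from one two-color photon, and we prove matching upper bounds that allow multiphoton ancillas, repeated passes, and feedback. The improvement over the best resonant or one-sided dispersive scheme grows exponentially in $\sqrt{N/\eta}$. All proofs are given in the Supplemental Material (SM).

We consider the system of Ref.~\cite{Duan} with uniform coupling. A signal of $n\le N$ photons is stored as $n$ atoms in a level that couples to the cavity with strength $g$. The excited state decays at rate $\Gamma$, the cavity has an unrecoverable loss rate $\kappa$, and $\eta=4g^2/\kappa\Gamma$. In one \emph{pass}, a narrowband ancilla mode, detuned from the atoms by $\delta\Gamma/2$, is reflected from the cavity without saturating the atoms. With $x=n\eta$, the reflection amplitude is
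\begin{equation}
r=\frac{y_\delta(x)-c^*}{y_\delta(x)+c},\qquad y_\delta(x)=1+\frac{x}{1-i\delta}.
\label{r}
\end{equation}
The number $c$, with $\Re c>0$, is set by the mirror transmission and the cavity detuning. A \emph{protocol} is any finite sequence of passes, with freely chosen $\delta$ and $c$, separated by arbitrary quantum operations on the ancilla and followed by a herald. Nothing else acts on the atoms.

We call a protocol \emph{clean} if its herald never fires after a photon has been lost. This is automatic when one photon is sent and then detected. It is also necessary for an exact operation that avoids free-space scattering, apart from projection onto the vacuum, because for $n\ge1$ any missing photon may have been scattered by the atoms. A filter $k=(k_0,\dots,k_N)$ is \emph{attainable} if it is a limit of filters produced by clean protocols. We define its efficiency as
\begin{equation}
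\E=\max_n|k_n|^2 .
\end{equation}
Quantum mechanics alone permits $\E=1$. For every input state, $\E$ is therefore the success probability divided by its quantum limit. A clean protocol is \emph{one-sided} if all its passes have $\delta\ge0$, or all have $\delta\le0$. The resonant scheme of Ref.~\cite{Duan} and the dispersive schemes of Refs.~\cite{Chen,Davis} all keep the light on one side of the resonance in this sense.

The upper bounds come from allowing $x$ to be complex. A pass remains passive as long as $\Re y_\delta(x)>0$, and this holds for all detunings precisely inside the parabola
\begin{equation}
\Pi=\{x:\ (\Im x)^2<4(1+\Re x)\}.
\label{parabola}
\end{equation}
Every attainable filter is thus of the form $k_n=F(n\eta)$, where $F$ is holomorphic and $|F|\le1$ on $\Pi$. Near $n=N$, the half-width of $\Pi$ in units of the photon number is
\begin{equation}
h=\frac{2D}{\eta}\simeq2\sqrt{\frac N\eta},\qquad D=\sqrt{1+N\eta}.
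\label{h}
\end{equation}
A filter that varies on a finer scale than $h$ must be small.

Our main result concerns the ideal amplifier with power gain $G\ge1$ and phase shift $\phi$,
\begin{equation}
k_n=\mu\,\big(\sqrt G\,e^{i\phi}\big)^{n-N},\qquad 0\le n\le N,
\label{amp}
\end{equation}
which takes $\ket{\alpha}$ to $\ket{\sqrt Ge^{i\phi}\alpha}$ within the cutoff. The scheme of Ref.~\cite{Duan} cannot realize it for $N\ge2$. Its amplitudes are combinations of $1$ and $1/(1+n\eta)$, which fixes $(k_2-k_1)/(k_1-k_0)=1/(1+2\eta)$ in every measurement basis that changes the signal. We prove that Eq.~(\ref{amp}) is attainable for all $N$ and $\eta$. For fixed $\eta$, $G$, and $\phi$, the best efficiency as $N\to\infty$ is
\begin{equation}
\E=\exp\Big[-\big(4H(G,\phi)+o(1)\big)\sqrt{N/\eta}\,\Big],
\label{main}
\end{equation}
where
\begin{equation}
H(G,\phi)=\frac\pi2-\frac4\pi\sum_{l=1,3,5,\dots}\frac{\cos l\phi}{l^2\,G^{l/2}} .
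\label{H}
\end{equation}
For a pure phase shift with $|\phi|\le\pi$ this gives $H=|\phi|$. For $G\to\infty$ it gives $H\to\pi/2$, so the cost of the weak interaction, beyond the quantum limit, saturates at high gain.

The protocol that attains Eq.~(\ref{main}) uses one photon and the two detunings $\delta=\pm D$, at which cavity loss and free-space scattering are nearly balanced. Holding the photon in the cavity rotates the signal phase by an angle $\theta$, at an amplitude cost $e^{-h|\theta|}$ for $n=N$. The color of the photon sets the sense of the rotation. We superpose holding times, as in painting~\cite{Davis}, but use both senses, so that no rotation exceeds $\pi$. The weights come from a Cauchy integral, which compensates exactly for the dependence of the scattering on $n$.

Both colors are needed. For every $\phi$, one-sided protocols obey
\begin{equation}
\E\le\exp\Big[-\big(8\arccos G^{-1/2}-o(1)\big)\sqrt{N/\eta}\,\Big].
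\label{oneside}
\end{equation}
This bound survives even if an outcome-dependent phase shift is corrected afterwards. Since $H(G,0)<\arccos G^{-1/2}$ for every $G>1$, the two-color efficiency for real gain eventually exceeds the \emph{square root} of the best one-sided efficiency. At the gain $G=3.2$ of Ref.~\cite{Duan}, the constant in the exponent falls from at least $7.82$ to $3.32$.

The same method settles the projection onto a Fock state $\ket n$, which is the carving of a Dicke state of the atoms. Here we can also treat protocols that lose photons, provided that an ideal detector vetoes every trial with free-space scattering. For fixed $\eta$, any cutoff $N\ge2n$, and $n\to\infty$, the best probability of accepting $\ket n$ while rejecting all other Fock states is $\exp[-(\gamma+o(1))\sqrt{n/\eta}\,]$, with
\begin{equation}
\gamma=\begin{cases}
8\pi&\text{for one-sided protocols},\\
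4\pi&\text{for all clean protocols},\\
2\sqrt2\,\pi&\text{for all protocols with a veto}.
\end{cases}
\label{fock}
\end{equation}
The first value is the cost of the full $2\pi$ rotation used in Ref.~\cite{Davis}, expressed in our normalization of $\eta$. The second is attained by one two-color photon. The third is attained by a coherent pulse followed by an unambiguous measurement, so nonclassical input light cannot lower it. At any $n$ and $\eta$, the two-color projector has
\begin{equation}
\E\ge\frac12\Big(\frac{\pi h}{e^{\pi h}-1}\Big)^2 ,
\label{explicit}
\end{equation}
with $h$ evaluated at $n$ in place of $N$. By superposing these projectors, every filter on $0\le n\le N$ becomes attainable with exponent at most $(4\pi+o(1))\sqrt{N/\eta}$. The parity operation, $G=1$ and $\phi=\pi$, shows that this worst case occurs.

The parabola also controls small photon numbers. Let $f$ be any target filter with $\max_n|f_n|=1$, and let $\E_\Pi$ be the largest number for which the matrix
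\begin{equation}
\left[\frac{1-\E_\Pi f_m^*f_n}{u_m+u_n}\right]_{m,n=0}^N,\quad u_n=\cosh\frac{\pi\sqrt{n\eta}}2,
\label{pick}
\end{equation}
is positive semidefinite. Then, for every $N$ and $\eta$, the best efficiency of an attainable multiple of $f$ satisfies
\begin{equation}
\E_\Pi/4\le\E\le\E_\Pi .
\label{four}
\end{equation}
We derive this from an exact description of the attainable filters by matrices whose numerical range lies in the parabola, combined with the recent solution of Crouzeix's conjecture~\cite{LS}.

These results assume ideal optics outside the cavity and no dark counts, which would limit the usable $N$ in practice. The upper bound in Eq.~(\ref{main}) concerns exact amplifiers, and we have not determined the exponent at a fixed nonzero error. The limits apply to what the cavity interaction achieves by itself. They do not constrain schemes that rotate the atoms between passes~\cite{Nagib} or act on the signal directly, as a phase plate or a linear-optical amplifier~\cite{Guanzon} does.

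In summary, we have extended HIC from weak signals to exact operations on any number of photons, and found the optimal exponent of its success probability for amplification, phase shifts, and Fock-state projection. The essential resource is a coherent superposition of the two signs of the dispersive interaction. With it, a single photon reaches a limit that no clean protocol can exceed.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

\subsection*{Protocols and their analytic continuation}

Let $\kappa_e$ be the output coupling rate and $\Delta_c$ the detuning of the light from the cavity. The cavity amplitude $a$ and the collective atomic amplitude $b$ obey
\begin{equation}
\dot a=\Big(i\Delta_c-\frac{\kappa+\kappa_e}2\Big)a-ig\sqrt n\,b+\sqrt{\kappa_e}\,a_{\rm in},\qquad
\dot b=-\frac\Gamma2(1-i\delta)b-ig\sqrt n\,a ,
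\end{equation}
with $a_{\rm out}=a_{\rm in}-\sqrt{\kappa_e}\,a$. A two-sided cavity is included, because only one combination of its ports couples to the mode. The steady state gives Eq.~(\ref{r}) with $c=(\kappa_e-2i\Delta_c)/\kappa$. The amplitude for loss in the cavity is $\ell=2\sqrt{\Re c}/(y_\delta+c)$. For complex $x=X+iY$, expanding the moduli gives
\begin{equation}
|r|^2+\lambda|\ell|^2=1,\qquad \lambda(x)=\Re y_\delta(x)=\frac{1+\delta^2+X-\delta Y}{1+\delta^2}.
\label{balance}
\end{equation}
For real $x\ge0$, the probability of free-space scattering is $(\lambda-1)|\ell|^2$. The numerator of $\lambda$ is positive for all real $\delta$ exactly when $x\in\Pi$. It is positive for all $\delta\ge0$ on the larger set
\begin{equation}
\Pi_+=\{X>-1,\ Y<2\sqrt{1+X}\}.
\end{equation}

The Kraus operator of a pass in which $j$ photons are lost in the cavity and none is scattered is $\hat E_j(x)=\ell^{\,j}r^{\hat a^\dagger\hat a}\hat a^j/\sqrt{j!}$, where $\hat a$ now denotes the ancilla mode. Where $\lambda>0$, the binomial theorem and Eq.~(\ref{balance}) give
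\begin{equation}
\sum_j\lambda^j\hat E_j^\dagger\hat E_j=(|r|^2+\lambda|\ell|^2)^{\hat a^\dagger\hat a}=1 .
\label{complete}
\end{equation}
In particular, each $\hat E_j$ is locally bounded and holomorphic on $\Pi$.

We dilate all operations on the ancilla to isometries and defer all measurements. An adaptive choice among finitely many passes becomes a controlled routing of the light, with vacuum sent into the unused passes. Let $\Phi_{\bf j}(x)$ be the final ancilla vector, projected onto the accepted outcomes, for the loss record ${\bf j}=(j_1,j_2,\dots)$ and no scattering. It is holomorphic on $\Pi$. Applying Eq.~(\ref{complete}) to each pass, starting from the last, gives
\begin{equation}
\sum_{\bf j}\|\Phi_{\bf j}(x)\|^2\prod_i\lambda_i(x)^{j_i}\le1\qquad(x\in\Pi).
\label{weighted}
\end{equation}

If a clean protocol implements $k$, then $\Phi_{\bf 0}(n\eta)=k_n\Omega$ for a unit vector $\Omega$. The function $F(x)=\langle\Omega,\Phi_{\bf0}(x)\rangle$ is then holomorphic and satisfies
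\begin{equation}
F(n\eta)=k_n,\qquad |F|\le1\ \text{ on }\Pi .
\label{schur}
\end{equation}
By Montel's theorem, such a function also exists for limits of filters. For protocols with $\delta\ge0$, we may replace $\Pi$ by $\Pi_+$. The case $\delta\le0$ follows by complex conjugation. Holomorphy of the loss-free amplitude is also the starting point of the two-state bound in Ref.~\cite{Budget}.

Throughout, we put $\zeta=G^{-1/2}e^{-i\phi}$, so that the amplifier is $k_{N-j}=\mu\zeta^j$. The Fourier series $|\theta|=\frac\pi2-\frac4\pi\sum_{l\ \rm odd}l^{-2}\cos l\theta$ on $[-\pi,\pi]$ shows that $H$ is the value at $\zeta$ of the harmonic function in the unit disk with boundary values $|\theta|$.

\subsection*{Two-color construction}

The filters attainable with one photon form a closed set. This set contains $\sum_is_ik^{(i)}$ whenever it contains each $k^{(i)}$ and $\sum_i|s_i|\le1$. Indeed, we can split the photon with amplitudes $\sqrt{|s_i|}$, run protocol $i$ on branch $i$, and recombine with amplitudes $s_i/\sqrt{|s_i|}$. The recombination erases both the timing and the color. The set also contains $e^{-\tau y_\delta(n\eta)}$ for each $\tau\ge0$, since $J$ successive passes with $c=2J/\tau$ give $(-r)^J\to e^{-\tau y_\delta}$ as $J\to\infty$. This describes a photon held in the cavity for a time $2\tau/\kappa$.

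For real $\theta$, choose $\delta=D\operatorname{sgn}\theta$ and $\tau=|\theta|(1+D^2)/\eta D$. Then
\begin{equation}
e^{-\tau y_\delta(n\eta)}=e^{-\tau}w^{-n},\qquad w(\theta)=e^{|\theta|/D+i\theta}.
\end{equation}
Because $\tau+N|\theta|/D=2D|\theta|/\eta=h|\theta|$, the filter
\begin{equation}
k_n=e^{-h|\theta|}\,w(\theta)^{N-n}
\label{stroke}
\end{equation}
is attainable. As $\theta$ runs over $[-\pi,\pi]$, the point $w(\theta)$ traces a simple closed curve $\mathcal C$. It encloses every point of the closed unit disk except $1$.

For the amplifier, the case $\zeta=1$ is the identity, so let $\zeta\ne1$. Fix $\epsilon>0$. By the Weierstrass theorem there is a polynomial $U$, independent of $N$, with $\big|\Re U(e^{i\theta})-|\theta|\big|\le\epsilon$. The maximum principle gives $\Re U(\zeta)\le H+\epsilon$. For $n\le N$, Cauchy's formula reads
\begin{equation}
\zeta^{N-n}=\frac1{2\pi i}\oint_{\mathcal C}w^{N-n}\,e^{h[U(\zeta)-U(w)]}\frac{dw}{w-\zeta}.
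\end{equation}
The factor $e^{-hU}$ plays the role of the outer function in Szeg\H{o}'s classical extremal problem. The integral is a superposition of the filters (\ref{stroke}). Hence $\mu\zeta^{N-n}$ is attainable with
\begin{equation}
\frac1\mu=\frac1{2\pi}\oint_{\mathcal C}e^{h[|\theta|-\Re U(w)+\Re U(\zeta)]}\frac{|dw|}{|w-\zeta|}.
\end{equation}
On $\mathcal C$ we have $w-e^{i\theta}=O(1/D)$, and $h/D=2/\eta$ is constant. The exponent is therefore at most $h(H+2\epsilon)+O(1)$. If $|\zeta|<1$, then $|w-\zeta|\ge1-|\zeta|$. If $|\zeta|=1$ and $0<|\phi|\le\pi$, then $|w-\zeta|\ge|\phi|/2D$ for $|\theta|\ge|\phi|/2$, and $|w-\zeta|$ is bounded below by a constant on the rest of $\mathcal C$. Thus $1/\mu\le O(D)\,e^{h(H+2\epsilon)}$. Since $\E=\mu^2$ and $\epsilon$ is arbitrary, this proves the lower bound in Eq.~(\ref{main}).

For the projector onto $\ket n$, define $D$ and $h$ with $n$ in place of $N$. The integral $(2\pi i)^{-1}\oint_{\mathcal C}w^{n-m}\,dw/w$ equals $1$ for $m=n$ and vanishes for every other integer $m$. As $|dw/w|\le\sqrt2\,d\theta$, the projector is attainable with an amplitude $\mu$ that satisfies
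\begin{equation}
\frac1\mu\le\frac{\sqrt2}{2\pi}\int_{-\pi}^{\pi}e^{h|\theta|}d\theta=\sqrt2\,\frac{e^{\pi h}-1}{\pi h}.
\end{equation}
This proves Eq.~(\ref{explicit}), and hence $\gamma\le4\pi$ for clean protocols. Any filter with $|f_n|\le1$ is a combination of $N+1$ projectors, so it costs at most a further factor $(N+1)^2$ in efficiency relative to the bound for $n=N$.

A one-sided projector uses the spiral $w(\theta)$ with $0\le\theta\le2\pi$, closed by the real segment from $e^{2\pi/D}$ to $1$. The segment is supplied by $\delta=0$, which gives the filter $e^{-\tau D^2}w^{n-m}$ with $w=e^{\tau\eta}$ and $\tau D^2\le\pi h$. Thus $1/\mu=O(e^{2\pi h})$, and $\gamma\le8\pi$ for one-sided protocols.

\subsection*{A sampling inequality}

All the asymptotic upper bounds follow from one estimate.

\medskip\noindent\textbf{Lemma.} \emph{Fix $a,b>0$ and put $\psi(\theta)=\min\{a\theta,\,b(2\pi-\theta)\}$ on $[0,2\pi]$. Let $U(w)=\sum_lU_lw^l$ be a Laurent polynomial with $\Re U(e^{i\theta})\le\psi(\theta)$, and let $M=\sum_l(|l|+1)|U_l|e^{|l|}$. For $h\ge1$, write $q(w)=e^{hU(w)}=\sum_jq_jw^j$, and choose $L\in\mathbb Z+\frac12$ with $Mh+1\le L<Mh+2$. If $f$ is holomorphic near the rectangle $\mathcal R=\{|\Re v|\le L,\ -ah\le\Im v\le bh\}$, then}
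\begin{equation}
\Big|\sum_{|j|<L}q_jf(j)\Big|\le C\oint_{\partial\mathcal R}|f(v)|\,|dv| ,
\label{sampling}
\end{equation}
\emph{where $C$ depends only on $a$ and $b$. In particular, the left side is $O(h)$ if $|f|\le1$.}

\medskip\noindent\emph{Proof.} The norm $\sum_j|q_j|e^{|j|}$ is submultiplicative, so
\begin{equation}
\sum_j|q_j|e^{|j|}\le e^{Mh}.
\label{tail}
\end{equation}
Let $R(v)=\sum_jq_j/(v-j)$. By the residue theorem, the sum in Eq.~(\ref{sampling}) equals $(2\pi i)^{-1}\oint_{\partial\mathcal R}Rf\,dv$. It suffices to bound $R$ on $\partial\mathcal R$. Termwise integration gives, for $s=\pm1$,
\begin{equation}
R(v)=\frac{i}{1-e^{-2\pi iv}}\int_0^{2\pi}q(e^{i\theta})e^{-iv\theta}d\theta
=\int_0^sq(e^t)e^{-vt}dt+\sum_j\frac{q_je^{s(j-v)}}{v-j}.
\end{equation}
On $\Im v=-ah$, the first form and $|q|\le e^{ah\theta}$ give $|R|\le2\pi/(1-e^{-2\pi a})$. On $\Im v=bh$, the bound $|q|\le e^{bh(2\pi-\theta)}$ gives $|R|\le2\pi/(1-e^{-2\pi b})$. On $\Re v=sL$ we use the second form. Since $\Re U(1)\le0$, we have $\Re U(e^t)\le M|t|$ for $|t|\le1$, so the integral has modulus at most $1$. Since $|v-j|\ge\frac12$, the sum has modulus at most $2e^{Mh-L}<1$. \hfill$\square$

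\subsection*{Upper bounds for clean protocols}

Suppose that the amplifier (\ref{amp}) is attainable. Take $F$ from Eq.~(\ref{schur}) and set $f(v)=F((N-v)\eta)$. Given $a$, $b$, and $\epsilon>0$, choose an ordinary polynomial $U$ with $\psi-\epsilon\le\Re U\le\psi$ on the unit circle. Then $q_j=0$ for $j<0$, and $L=O(\sqrt N)$. For $a<1$ and large $N$,
\begin{equation}
(\eta ah)^2=4a^2(1+N\eta)<4\,[1+(N-L)\eta].
\end{equation}
The image of $\mathcal R$ therefore lies in $\Pi$ if $b=a$, and in $\Pi_+$ for any $b$.

We have $f(j)=\mu\zeta^j$ for $0\le j<L$, and Eq.~(\ref{tail}) gives $\sum_{j>L}|q_j|\le1$. The Lemma yields
\begin{equation}
|\mu|\,\big(|q(\zeta)|-1\big)\le O(h),\qquad |q(\zeta)|\ge e^{h[\tilde\psi(\zeta)-\epsilon]},
\label{mubound}
\end{equation}
where $\tilde\psi$ is the harmonic extension of $\psi$ to the disk. Together with $|\mu|\le1$, and since $\epsilon$ is arbitrary, this shows that
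\begin{equation}
\limsup_{N\to\infty}h^{-1}\ln|\mu|\le-\tilde\psi(\zeta).
\end{equation}
For $a=b\to1$ we have $\tilde\psi(\zeta)\to H$, which completes the proof of Eq.~(\ref{main}).

For one-sided protocols we let $a\to1$ and $b\to\infty$. If $G>1$, then $\tilde\psi(\zeta)$ tends, uniformly in $\phi$, to the harmonic extension of $\theta\in(0,2\pi)$. That extension is
\begin{equation}
\pi+2\arg(1-\zeta)\ge\pi-2\arcsin|\zeta|=2\arccos|\zeta| .
\end{equation}
This proves Eq.~(\ref{oneside}), which is trivial for $G=1$.

To compare the two exponents, put $z=G^{-1/2}$, so that
\begin{equation}
\arccos z-H(G,0)=\frac4\pi\sum_{l\ \rm odd}\frac{z^l}{l^2}-\arcsin z .
\end{equation}
The Taylor coefficients of $\arcsin z$, multiplied by $l^2$, are $1,\frac32,\frac{15}8,\dots$, with successive ratios $(l+2)/(l+1)>1$. The right side thus has a positive linear coefficient, and all its higher odd coefficients are negative. After division by $z$ it is strictly decreasing, and it vanishes at $z=1$. It is therefore positive for $0<z<1$.

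For the Fock projector, set $f(v)=F((n-v)\eta)$ and evaluate $h$ at $n$. Choose a Laurent polynomial $U$ that is real on the unit circle, with $\psi-\epsilon\le U\le\psi$ there. Then $q>0$ on the circle, so $|q_j|\le q_0$. Moreover, $h^{-1}\ln q_0\to\max U$, and $\max\psi=2\pi ab/(a+b)$. For large $n$, all the photon numbers $n-j$ with $|j|<L$ lie between $1$ and $N$. The Lemma gives
\begin{equation}
|k_n|-\sum_{m\ne n}|k_m|\le\frac{O(h)}{q_0}\le\exp\Big[-h\Big(\frac{2\pi ab}{a+b}-\epsilon-o(1)\Big)\Big].
\label{fockbound}
\end{equation}
The limit $a=b\to1$ gives $\gamma\ge4\pi$. For one-sided protocols, the limit $a\to1$, $b\to\infty$ gives $\gamma\ge8\pi$. This proves the first two lines of Eq.~(\ref{fock}).

\subsection*{Arbitrary light with a veto on scattering}

We now allow cavity loss, and count a trial as successful if the herald fires and no photon has been scattered. For real $x>0$, the success probability is the value of
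\begin{equation}
p(x)=\sum_{\bf j}\langle\Phi_{\bf j}(x^*),\Phi_{\bf j}(x)\rangle .
\end{equation}
Each term is holomorphic on $\Pi$. From Eq.~(\ref{balance}),
\begin{equation}
\lambda(x)\lambda(x^*)-1=\frac{X^2+2X+\delta^2(2X-Y^2)}{(1+\delta^2)^2},
\end{equation}
which is positive for every $\delta$ on the smaller parabola $\Pi'=\{Y^2<2X\}$. The Cauchy--Schwarz inequality, with Eq.~(\ref{weighted}) at $x$ and at $x^*$, gives $\sum_{\bf j}\|\Phi_{\bf j}(x^*)\|\,\|\Phi_{\bf j}(x)\|\le1$ there. By Vitali's theorem, $p$ is holomorphic on $\Pi'$, with $|p|\le1$.

For a projector onto $\ket n$, the function $p$ vanishes at $m\eta$ for $1\le m\le N$, $m\neq n$. These zeros have order at least two, because $p\ge0$ on the positive axis. Let $B$ be the finite Blaschke product of the simply connected domain $\Pi'$ with simple zeros at these points. The Schwarz lemma gives $|p|\le|B|^2$. The rectangle of the Lemma fits into $\Pi'$ for $a=b<1/\sqrt2$ and large $n$. The argument leading to Eq.~(\ref{fockbound}) uses only the points $n-j$ with $|j|<L$, so it applies to $B$ and gives $|B(n\eta)|\le e^{-\pi h/\sqrt2+o(h)}$. Hence $p(n\eta)\le e^{-\sqrt2\pi h+o(h)}$, that is, $\gamma\ge2\sqrt2\,\pi$.

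To attain this value, use one pass with $c=1$ and a coherent state of amplitude $2\beta\delta/\eta$, where $\beta>0$, and let $\delta\to\infty$. For $m$ stored photons, the reflected light tends to the coherent state $\ket{im\beta}$. The mean number of scattered photons tends to $4\beta^2m/\eta$, and the scattered field is independent of the reflected one.

We herald by projecting onto the orthogonal complement of the reflected states with $m\ne n$, as in unambiguous discrimination~\cite{Chefles}. This rejects those states exactly at every finite $\delta$. It accepts state $n$ with probability equal to the squared distance of that state from the span of the others. That distance squared is at least the smallest eigenvalue of their joint Gram matrix. The Gram matrix tends to $[e^{-\beta^2(m-m')^2/2}]$, a Toeplitz matrix whose eigenvalues are bounded below by the minimum of its symbol. By Poisson summation,
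\begin{equation}
\sum_je^{-\beta^2j^2/2+ij\theta}=\frac{\sqrt{2\pi}}\beta\sum_le^{-(\theta+2\pi l)^2/2\beta^2}\ge\frac{\sqrt{2\pi}}\beta\,e^{-\pi^2/2\beta^2}.
\end{equation}
The limiting success probability is thus at least $(\sqrt{2\pi}/\beta)\exp(-4\beta^2n/\eta-\pi^2/2\beta^2)$. For $\beta^4=\pi^2\eta/8n$, the exponent equals $-2\sqrt2\,\pi\sqrt{n/\eta}$. This proves the last line of Eq.~(\ref{fock}).

\subsection*{Finite photon number}

Let $\mathcal T$ be the set of $(N+1)\times(N+1)$ matrices $T$ with eigenvalues $0,\eta,\dots,N\eta$ whose numerical range $W(T)=\{\xi^\dagger T\xi:\|\xi\|=1\}$ lies in $\overline\Pi$. The last condition is equivalent to $y_\delta(T)+y_\delta(T)^\dagger\ge0$ for all $\delta$. Let $k(T)$ have the same eigenvectors as $T$, with eigenvalues $k_n$. We show that
\begin{equation}
k\text{ is attainable}\iff\|k(T)\|\le1\ \text{ for all }T\in\mathcal T .
\label{exact}
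\end{equation}
The proof adapts Agler's cone separation and realization argument~\cite{AM}. Its last step, which feeds a loop slowly, is the device used in Ref.~\cite{BY} for query algorithms.

For necessity, let $T\in\mathcal T$ and $y=y_\delta(T)$. Then $\|(y+c)\xi\|^2-\|(y-c^*)\xi\|^2=4\Re c\,\Re(\xi^\dagger y\xi)\ge0$, so $r(T)$ is a contraction. The operator $r(T)^{\hat a^\dagger\hat a}$ is a direct sum of its powers and is also a contraction. Substituting $T$ for $x$ in $\langle\Omega,\Phi_{\bf0}(x)\rangle$ therefore expresses $k(T)$ as a product of contractions. The bound passes to limits.

For sufficiency, let $\mathcal K$ be the convex cone generated by all positive semidefinite matrices $Q$ and all matrices $[(y_\delta(m\eta)^*+y_\delta(n\eta))A_{mn}]$ with $A\ge0$ and real $\delta$. Put $\Lambda=\operatorname{diag}(n\eta)$. Under the pairing $\sum_{mn}Z_{mn}A_{mn}$, the dual cone consists of the matrices $Z\ge0$ with $y_\delta(\Lambda)^\dagger Z+Zy_\delta(\Lambda)\ge0$ for all $\delta$.

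If such a $Z$ is invertible, then $T=Z^{1/2}\Lambda Z^{-1/2}$ belongs to $\mathcal T$. The hypothesis gives $k(\Lambda)^\dagger Zk(\Lambda)\le Z$, and hence $\sum_{mn}Z_{mn}(1-k_m^*k_n)\ge0$. The identity matrix belongs to the dual cone, so this extends to singular $Z$ by adding a small multiple of it. By duality, $[1-k_m^*k_n]\in\overline{\mathcal K}$.

The all-ones matrix is an interior point of $\mathcal K$. It is the image of the positive definite Cauchy matrix $[1/(2+m\eta+n\eta)]$ under the invertible generating map with $\delta=0$. Consequently $[1-t^2k_m^*k_n]\in\mathcal K$ for every $0<t<1$. For $c=1$ we have $1-r_m^*r_n=2(y_m^*+y_n)/[(y_m^*+1)(y_n+1)]$, where subscripts denote evaluation at $m\eta$ and $n\eta$. Membership in $\mathcal K$ can thus be written as
\begin{equation}
1+\langle S_m\xi_m,S_n\xi_n\rangle=t^2k_m^*k_n+\langle\xi_m,\xi_n\rangle+Q_{mn}.
\end{equation}
Here the $\xi_n$ are finite-dimensional vectors, and $S_n$ is the diagonal matrix of reflection amplitudes of a fixed finite list of passes. Since $Q\ge0$, there is a contraction $V$, independent of $n$, with $V(1,S_n\xi_n)=(tk_n,\xi_n)$. It can be built from passive linear optics.

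Now spread one photon equally over $J$ time bins. Feed one bin per round into the first input of $V$, and return the remaining outputs of $V$ to its remaining inputs through the passes $S_n$. Because $\|S_n\|<1$, the field in the loop converges geometrically to $\xi_n/\sqrt J$. Projecting the first output onto the equal superposition of the $J$ bins gives the amplitude $tk_n+O(1/J)$. Letting $J\to\infty$ and then $t\to1$ proves Eq.~(\ref{exact}).

Finally, $\Pi=\{|\Im\sqrt x|<1\}$, so $u=\cosh(\pi\sqrt x/2)$ maps $\Pi$ conformally onto the right half-plane. Pick's theorem~\cite{AM} states that a holomorphic $F$ obeying Eq.~(\ref{schur}) exists if and only if $[(1-k_m^*k_n)/(u_m+u_n)]\ge0$. This gives $\E\le\E_\Pi$. Conversely, let $F$ be such a function for $k=\sqrt{\E_\Pi}\,f$. Crouzeix's inequality~\cite{LS} states that $\|P(T)\|\le2\max_{W(T)}|P|$ for every square matrix $T$ and polynomial $P$. For $T\in\mathcal T$ and $0<t<1$, the set $W(tT)$ is a compact convex subset of $\Pi$. Runge's theorem then gives $\|F(tT)\|\le2$, and $t\to1$ gives $\|k(T)\|\le2$. By Eq.~(\ref{exact}), $k/2$ is attainable, which proves Eq.~(\ref{four}).

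\subsection*{Wider classes of protocols}

Several assumptions behind the upper bounds can be relaxed.

\begin{itemize}
\item \emph{Outcome-dependent phases.} Suppose that outcome $\nu$ of a clean protocol gives the amplifier with gain $G>1$, amplitude $\mu_\nu$, and a phase $\phi_\nu$ that is corrected afterwards. The corresponding vectors $\Omega_\nu$ are orthonormal, so $\sum_\nu|F_\nu|^2\le1$. Squaring Eq.~(\ref{sampling}), applying the Cauchy--Schwarz inequality, and summing over $\nu$ gives Eq.~(\ref{mubound}) for $(\sum_\nu|\mu_\nu|^2)^{1/2}$, with $|q(\zeta)|$ minimized over $\phi$. Equation~(\ref{oneside}) thus holds for the total efficiency. So does the upper bound in Eq.~(\ref{main}) with $H(G,0)$, because $H$ is even in $\phi$ and $\partial_\phi H=\frac4\pi\Im\operatorname{artanh}(G^{-1/2}e^{i\phi})\ge0$ on $[0,\pi]$.

\item \emph{Imperfect projection.} By Eq.~(\ref{fockbound}), the constants $4\pi$ and $8\pi$ are unchanged if we require only $\sum_{m\ne n}|k_m|\le|k_n|/2$.

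\item \emph{Fast control and saturation.} Allow any time-dependent Hamiltonian $\mathcal H_c(t)$ on the cavity mode and the ancilla, with at most $m_0$ excitations in the cavity and atoms at any time. If $\ket j$ is the symmetric state with $j$ excited atoms and $\hat a$ is the cavity mode, the loss-free evolution is generated by
\begin{equation}
\mathcal H_c(t)-\frac i2\big(\kappa\hat a^\dagger\hat a+\Gamma\hat\jmath\big)+g\sum_{j<m_0}\sqrt{(j+1)(n-j)}\,\big(\hat a\ket{j+1}\!\bra j+\hat a^\dagger\ket j\!\bra{j+1}\big).
\end{equation}
An amplitude from $j=0$ to $j=0$ contains each square root an even number of times, so it is entire in $n$. For complex $n$, the components $\Psi_j$ of the state obey
\begin{equation}
\frac{d\|\Psi\|^2}{dt}\le-\sum_{j<m_0}\Big[\kappa\|\hat a\Psi_j\|^2+\Gamma(j+1)\|\Psi_{j+1}\|^2-4g\sqrt{j+1}\,\big|\Im\sqrt{n-j}\big|\,\|\hat a\Psi_j\|\,\|\Psi_{j+1}\|\Big].
\end{equation}
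Each bracket is nonnegative if $|\Im\sqrt{(n-j)\eta}|\le1$. The amplitude is therefore bounded by $1$ on the shifted parabola $\Pi+(m_0-1)\eta$. The rectangles of the Lemma still fit when $m_0=o(N)$ for the amplifier, or $m_0=o(n)$ for the projector. The constants $4H$ and $4\pi$ then remain optimal for loss-free heralding, with no assumption of narrow bandwidth or linear response.
\end{itemize}

\end{document}
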